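\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\cof}{cof}

\title{\Large\bf SBV regularity for degenerate convex Hamilton--Jacobi equations: the divergence of the optimal drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
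We study viscosity solutions of $\partial_tu+H(Du)=0$ with Lipschitz initial datum and a convex $C^1$ Hamiltonian, which may be degenerate and noncoercive. The optimal drift $DH(Du)$ need not have bounded variation, but its divergence is a measure. We prove that, for almost every time, this measure has no Cantor part. Neither of the two assumptions under which Bianchini and Tonon obtained this SBV-like regularity is needed. If $H$ is real analytic, the exceptional times are at most countable. We also treat semiconcave solutions for degenerate Hamiltonians depending on $(x,t)$. In the Heisenberg group, the whole Euclidean gradient of the value function is SBV outside countably many times.
\end{abstract}

\section{Introduction}

This paper concerns the fine regularity of the viscosity solution to
\begin{equation}\label{HJ}
\left\{\begin{array}{ll}
\partial_tu+H(Du)=0&\qquad\text{in }\R^n\times(0,\infty),\\
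u(x,0)=u_0(x)&\qquad\text{on }\R^n,
\end{array}\right.
\end{equation}
where $u_0$ is Lipschitz continuous and $H$ is convex. If $H$ is uniformly convex, then $u(\cdot,t)$ is semiconcave and its gradient has locally bounded variation. The equation has a further regularizing effect: outside countably many times, $Du(\cdot,t)$ is a \emph{special} function of bounded variation (SBV), that is, its derivative has no Cantor part. SBV regularity was obtained by Cannarsa, Mennucci and Sinestrari \cite{CMS} for smooth data. For general data it is due to Ambrosio and De Lellis \cite{AD} in one space dimension and to Bianchini, De Lellis and Robyr \cite{BDR} in any dimension. Uniformly convex Hamiltonians depending on $(x,t)$ are treated in \cite{BT2}. For the theory of singularities of solutions, see \cite{CS} and the recent survey \cite{CH}.

Uniform convexity fails for $H(p)=\sum_ip_i^4$, and it fails in control problems where some directions cannot be controlled directly. Then $Du$ may gain no regularity at all, and the natural object is the \emph{optimal drift}
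\[
d(x,t)=DH(Du(x,t)),
\]
whose divergence is a measure. Bianchini and Tonon \cite{BT1}, extending a one-dimensional result of Robyr \cite{Rob}, proved that $\diver d(\cdot,t)$ has no Cantor part outside countably many times. They consider $H\in C^2$ and make two additional assumptions. The first is that $d(\cdot,t)$ is BV for every $t$. The second is that the Lagrangian is twice differentiable outside finitely many hyperplanes, with similar conditions on its restrictions to these hyperplanes. They left open the question of what happens without these assumptions, and we know of no later answer.

The general case presents three difficulties. $(i)$ The drift need not be BV, even for a polynomial $H$ (Example \ref{ex}), so there is no chain rule. $(ii)$ The area estimate of \cite{BDR} rests on semiconcavity, which is lost. $(iii)$ The optimal flow is not Lipschitz continuous, and it may shear small balls by an unbounded factor.

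Our main result, Theorem \ref{main}, states that $\diver d(\cdot,t)$ has no Cantor part for almost every $t$, for \emph{every} convex $H\in C^1$ and \emph{every} Lipschitz datum. This settles the question in its space-time form. If $H$ is real analytic, or smooth and of finite type, we also prove that the exceptional times are at most countable. We do not know whether they are countable for an arbitrary $H$. Our second result, Theorem \ref{gen}, gives countably many exceptional times for every $C^2$ Hamiltonian $H(x,t,p)$ convex in $p$, provided that the solution is semiconcave.

Corollary \ref{heis} uses the semiconcavity argument from the treatment of noncoercive Mean Field Games by Mannucci, Marchi and Tchou \cite{MMT}. By comparing trajectories, they obtain semiconcavity without coercivity, and hence an upper bound on the divergence of the drift. They use this bound on a truncated problem that agrees with the original one along the relevant trajectories. The outcome is a bounded density for a measure carried by optimal trajectories. The proof of Theorem \ref{main} also bounds a density, for a different measure, namely the defect $\mu=n/t-\diver d$ in the upper bound itself. We truncate the problem to convex sets of arbitrary shape, and we show that, away from the shocks, $\mu$ has bounded density in Lagrangian coordinates.

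The new ingredient is Proposition \ref{dense}: every family of optimal trajectories of positive measure fills a fixed fraction of some convex tube. The sections of these tubes are variants of Macbeath regions, whose use in covering arguments goes back to \cite{ELR}. The approximation by finitely many endpoints in Lemmas \ref{area} and \ref{sink} comes from Bianchini and Gloyer \cite{BG}, see also \cite{BT1}. The idea of counting the times at which a positive measure of characteristics ends comes from \cite{AD,BDR}.

Section \ref{prel} contains the assumptions and the statement of the main result. Section \ref{OC} deals with optimal trajectories and Section \ref{div} with the divergence of the drift. Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{ext} treats Hamiltonians depending on $(x,t)$, including the Heisenberg one.

\section{Preliminaries: definitions, assumptions and main result}\label{prel}

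\subsection{Notations}

The symbols $D$ and $\diver$ act on the space variable. We write $\cL^n$ or $|\cdot|$ for Lebesgue measure, $\cH^{n-1}$ for Hausdorff measure, $\#$ for push-forward, and $B_r$ for the open ball of radius $r$ centered at the origin. The Cantor part of the derivative of a BV function $f$ is $D^cf$, see \cite{AFP}. A \emph{body} is a compact convex set $K=-K\subset\R^n$ with nonempty interior, and $\|\cdot\|_K$ is the norm with unit ball $K$.

A \emph{line} is a map $\gamma(r)=y+rv$, identified with $(y,v)\in\R^{2n}$. For a family $\cR$ of lines we set $\cR(r)=\{\gamma(r):\gamma\in\cR\}$. The \emph{cell} with center $\gamma_0$ and body $K$ is
\[
Q(\gamma_0,K)=\{\gamma:\ \gamma(0)-\gamma_0(0)\in K,\ \ \dot\gamma-\dot\gamma_0\in K\}.
\]

\subsection{Assumptions and main result}

Up to the end of Section \ref{proof} we assume:
\begin{itemize}
\item[(H1)] $H\in C^1(\R^n)$ is convex;
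\item[(H2)] $u_0:\R^n\to\R$ is Lipschitz continuous, with constant $\ell$.
\end{itemize}
Let $H^*$ be the Legendre transform of $H$. The viscosity solution of \eqref{HJ} is given by the Hopf--Lax formula
\begin{equation}\label{HL}
u(x,t)=\min_{v\in\R^n}\{u_0(x-tv)+tH^*(v)\}.
\end{equation}

\begin{definition}
A line $\gamma$ is \emph{optimal up to time $t$} if $\dot\gamma$ attains the minimum in \eqref{HL} for $x=\gamma(t)$. A point $(x,t)$ is \emph{regular} if the minimizer is unique. In this case we denote the minimizer by $d(x,t)$ and the corresponding line by $\gamma_{x,t}$. We write $\cU$ for the set of regular points and $J_t=\{x:(x,t)\notin\cU\}$.
\end{definition}

By Lemma \ref{syn} below, $d(\cdot,t)=DH(Du(\cdot,t))$ almost everywhere. We say that $H\in C^\infty$ is of \emph{finite type} if for all $p$ and all $e\ne0$ there is $j\ge2$ with $\partial_e^jH(p)\neq0$.

\begin{theorem}\label{main}
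Assume (H1)--(H2). For every $t>0$, the set $J_t$ is countably $(n-1)$-rectifiable and $\diver d(\cdot,t)$ is a Radon measure. Let $\cT$ be the set of times at which this measure is not of the form
\begin{equation}\label{form}
\diver d(\cdot,t)=\rho\,\cL^n-j\,\cH^{n-1}\res J_t,\qquad \rho\in L^1_{loc}(\R^n),\quad j\ge0.
\end{equation}
Then:
\begin{itemize}
\item[i)] $\cT$ has Lebesgue measure zero;
\item[ii)] if $H$ is real analytic, or smooth and of finite type, then $\cT$ is at most countable.
\end{itemize}
\end{theorem}

Exceptional times do occur, already for $n=1$ and $H(p)=p^2/2$, see \cite{AD}. The next example shows why the theorem concerns only the divergence.

\begin{example}\label{ex}
Let $n=2$ and $H(p)=p_1^2/2$. Take $\chi\in C_c^\infty(0,1)$ nonnegative with maximum $1$, put $a_k=\sum_{i<k}i^{-2}$, and let
\[
u_0(x)=\sum_{k\ge1}k^{-2}\sin(kx_1)\,\chi\big(k^2(x_2-a_k)\big).
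\]
This function is Lipschitz continuous and $|\partial_{11}u_0|\le1$. For $t<1$ and fixed $x_2$, the component $d_1$ is a classical periodic solution of Burgers' equation, so $\int_0^{2\pi}|d_1|\,dx_1$ does not depend on $t$. As $x_2$ runs over $[a_k,a_{k+1}]$, this integral oscillates between $0$ and $4/k$. Hence $d(\cdot,t)\notin BV_{loc}$ for every $t\in(0,1)$.
\end{example}

\subsection{The truncated Lagrangian}

Since $H^*$ may be infinite, we replace it by a finite Lagrangian. Fix $R>\ell$ and a convex function $\theta\in C^1(B_{2R})$ that vanishes on $B_R$ and tends to $+\infty$ at $\partial B_{2R}$. Let $\widetilde H=H+\theta$ in $B_{2R}$, let $\widetilde H=+\infty$ elsewhere, and set
\[
L=\widetilde H^*,\qquad V=\{DH(p):|p|\le\ell\}.
\]

\begin{lemma}\label{trunc}
The function $L$ is Lipschitz continuous and strictly convex, and $L(v)\ge R|v|-C$. Moreover $L\le H^*$, with equality on $V$. Replacing $H^*$ by $L$ in \eqref{HL} changes neither the minimum nor the minimizers, and these belong to $V$.
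\end{lemma}

\begin{proof}
The bounds follow from the definition. The subdifferential of $\widetilde H$ at any point has at most one element. Hence no $p$ is a subgradient of $L$ at two distinct points, and $L$ is strictly convex. If $v$ minimizes $u_0(x-tv)+tL(v)$, then it also minimizes $L+\ell|\cdot-v|$. So there is $p\in\partial L(v)$ with $|p|\le\ell$. Thus $v=DH(p)\in V$ and $L(v)=H^*(v)$, which gives the last assertion.
\end{proof}

\section{The optimal control problem}\label{OC}

The convexity of $L$ gives the dynamic programming inequality
\begin{equation}\label{DP}
u(x,t)\le u(y,s)+(t-s)L\Big(\frac{x-y}{t-s}\Big),\qquad 0\le s<t.
\end{equation}
A line that is optimal up to $t$ is optimal up to every earlier time, and equality holds in \eqref{DP} along it.

\begin{lemma}[Optimal synthesis]\label{syn}\
\begin{itemize}
\item[a)] If $\gamma$ is optimal up to $s>0$ and equality holds in \eqref{DP} with $y=\gamma(s)$, then $x=\gamma(t)$. In particular, if $\gamma$ is optimal up to $t$, then $(\gamma(s),s)\in\cU$ for $0<s<t$.
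\item[b)] The set of minimizers in \eqref{HL} is upper semicontinuous in $(x,t)$. The set $\cU$ is Borel and $d$ is continuous on $\cU$.
\item[c)] If $u(\cdot,t)$ is differentiable at $x$, then $(x,t)\in\cU$ and $d(x,t)=DH(Du(x,t))$.
\item[d)] If $\gamma,\gamma'$ are optimal up to $t$, with velocities $v,v'$, and $0\le a<b\le t$, then
\begin{equation}\label{exch}
L(v)+L(v')\le L\Big(\frac{\gamma'(b)-\gamma(a)}{b-a}\Big)+L\Big(\frac{\gamma(b)-\gamma'(a)}{b-a}\Big).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
a) The path that follows $\gamma$ up to time $s$ and then goes straight to $(x,t)$ has cost $u(x,t)$. By strict convexity it has no corner.

b) This follows from the continuity of the cost and the compactness of $V$.

c) Let $v$ be a minimizer and $y=x-tv$. The convex function $u_0(y)+tL((\cdot-y)/t)$ touches $u(\cdot,t)$ from above at $x$. Hence $Du(x,t)\in\partial L(v)$. Since $|Du|\le\ell$, we get $v=DH(Du(x,t))$.

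d) Add the inequalities \eqref{DP} for the two crossed segments.
\end{proof}

\begin{lemma}\label{rect}
The set $J_t$ is contained in countably many Lipschitz hypersurfaces.
\end{lemma}

\begin{proof}
Let $v$ and $v'$ be minimizers at $(x,t)$ and $(x',t)$, and let $z=(x'-x)/t$. By \eqref{exch},
\begin{equation}\label{cone}
L(v)+L(v')\le L(v+z)+L(v'-z).
\end{equation}
Fix $v_1\ne v_2$. By strict convexity, \eqref{cone} fails for $(v,v',z)$ in an open neighborhood $W_1\times W_2\times W$ of $(v_1,v_2,\frac{v_2-v_1}2)$. By convexity it also fails when $z$ is replaced by $\lambda z$ with $0<\lambda\le1$. Consider the points $x$ that have a minimizer in $W_1$ and a minimizer in $W_2$. No two of them differ by an element of the truncated open cone $\bigcup_{0<\lambda\le1}\lambda tW$. So they lie locally on a Lipschitz graph. Countably many sets $W_1\times W_2$ cover $\{v_1\neq v_2\}$.
\end{proof}

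\begin{lemma}\label{area}
Let $\cR$ be a compact family of lines optimal up to $t$, and let $0<s<r<t$. Then
\[
|\cR(r)|\ge\Big(\frac{t-r}{t-s}\Big)^n|\cR(s)|.
\]
\end{lemma}

\begin{proof}
Let $(b_i)$ be dense in $\cR(t)$. For $y\in\cR(s)$, choose the first index $i\le N$ that minimizes
\[
(t-s)L\Big(\frac{b_i-y}{t-s}\Big)-u(b_i,t).
\]
Let $T_N(y)$ be the position at time $r$ of the segment from $(y,s)$ to $(b_i,t)$. Two such segments from distinct points cannot meet at time $r$. Otherwise, by strict convexity, exchanging their endpoints would lower the sum of the two minima. So $T_N$ is injective, and it is piecewise a homothety of ratio $\lambda=\frac{t-r}{t-s}$. Hence $|T_N(\cR(s))|=\lambda^n|\cR(s)|$.

As $N\to\infty$, the minimum converges to $-u(y,s)$ uniformly on $\cR(s)$. Every limit of the chosen segments therefore gives equality in \eqref{DP}, and by Lemma \ref{syn}-a) it lies on a line of $\cR$. Thus $T_N(\cR(s))$ is eventually contained in any given neighborhood of the compact set $\cR(r)$.
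\end{proof}

\begin{corollary}\label{count}
There is an at most countable set $\cT_0$ with the following property. If $t\notin\cT_0$ and $\cR$ is a compact family of lines optimal up to $t$ with $|\cR(t)|=0$, then $|\cR(s)|=0$ for every rational $s\in(0,t)$.
\end{corollary}

\begin{proof}
For $s<t$, let $Y_{s,t}$ be the closed set of the points $\gamma(s)$ with $\gamma$ optimal up to $t$. For fixed $s$, the sets $Y_{s,t}\setminus\bigcup_kY_{s,t+1/k}$ are pairwise disjoint. Let $\cT_0$ be the set of those $t$ for which this set has positive measure for some rational $s\in(0,t)$. Then $\cT_0$ is at most countable.

By Lemma \ref{syn}-a), the lines of $\cR$ with $\gamma(s)\in Y_{s,t+1/k}$ are optimal up to $t+1/k$. They form a compact family, so $|\cR(s)\cap Y_{s,t+1/k}|=0$ by Lemma \ref{area}. For $t\notin\cT_0$ the rest of $\cR(s)$ is null as well.
\end{proof}

\section{The divergence of the drift}\label{div}

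Let $U$ be either $\R^n$ or a translate of a body. We truncate the problem by allowing only starting points in $U$:
\[
u_U(x,t)=\min_{y\in U}\Big\{u_0(y)+tL\Big(\frac{x-y}t\Big)\Big\}.
\]
This function is Lipschitz continuous in $x$. As in Lemma \ref{syn}-c), the minimizer $y$ is unique wherever $u_U(\cdot,t)$ is differentiable. Where it is unique we set $d_U=(x-y)/t$. By upper semicontinuity of the minimizers, $t\mapsto d_U(\cdot,t)$ is continuous in $L^1_{loc}$. Define
\[
\mu^U_t=\frac nt\,\cL^n-\diver d_U(\cdot,t),\qquad \mu_t=\mu_t^{\R^n},\qquad \mu=\mu_t\,dt .
\]

\begin{lemma}\label{sink}
For every $t>0$, $\mu_t^U$ is a nonnegative Radon measure. Moreover, for $0<s<T$ and every compact set $E\subset\cU\cap\{s<t<T\}$,
\begin{equation}\label{ac}
\mu(E)\le(T/s)^n\,\big|\{\gamma_{x,t}(s):(x,t)\in E\}\big|.
\end{equation}
\end{lemma}

\begin{proof}
Let $(y_i)$ be a dense sequence of distinct points of $U$. Define $u^N$ and $d^N$ as above, with $\{y_1,\dots,y_N\}$ in place of $U$. Then $u^N\to u_U$ locally uniformly. The minimizers for $u^N$ are locally bounded, and their limits are minimizers for $u_U$. Hence $d^N\to d_U$ in $L^1_{loc}$.

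Let $C_i$ be the set of $(x,t)$ at which $y_i$ is a minimizer for $u^N$. For every $t$, the slices of these sets cover $\R^n$ and overlap in null sets. Since \eqref{DP} holds for $u^N$, there are functions $\tau_i:\R^n\to[0,\infty]$ such that
\[
C_i=\{(y_i+tv,t):\ v\in\R^n,\ 0<t\le\tau_i(v)\}.
\]
Let $\varphi\in C_c^\infty(\R^n\times(0,\infty))$. Adding $\iint\partial_t\varphi=0$ and changing variables in each $C_i$, we find
\begin{align*}
\iint\Big(\frac nt\varphi+d^N\cdot D\varphi\Big)dx\,dt
&=\sum_i\int\!\!\int_0^{\tau_i(v)}\frac{d}{dt}\big[t^n\varphi(y_i+tv,t)\big]dt\,dv\\
&=\sum_i\int_{\{0<\tau_i<\infty\}}\tau_i^n\,\varphi(y_i+\tau_iv,\tau_i)\,dv .
\end{align*}
This is nonnegative if $\varphi\ge0$. Letting $N\to\infty$ and using the continuity in time, we obtain $\mu^U_t\ge0$ for every $t$.

Now take $U=\R^n$, and let $O$ be an open set containing $\{\gamma_{x,t}(s):(x,t)\in E\}$. By Lemma \ref{syn}-b), we can choose $0\le\varphi\le1$, equal to $1$ on $E$ and supported in $\{s<t<T\}$, such that every optimal line ending in $\operatorname{supp}\varphi$ lies in $O$ at time $s$. For large $N$ the same holds for the minimizing lines of $u^N$. The sets
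\[
\{y_i+sv:\ \varphi(y_i+\tau_i(v)v,\tau_i(v))\neq0\}
\]
are then contained in $O$ and overlap in null sets. So the last sum is at most $(T/s)^n|O|$, and \eqref{ac} follows.
\end{proof}

The constant in the next estimate does not depend on the shape of $K$.

\begin{lemma}\label{flux}
Let $Q=Q(\gamma_0,K)$ be a cell and $E=\{x\notin J_t:\gamma_{x,t}\in Q\}$. Then
\[
\mu_t(E)\le \frac{n+4}{t}\,2^n(1+t)^n\,|K|.
\]
\end{lemma}

\begin{proof}
Put $U=\gamma_0(0)+2K$, $K_t=(1+t)K$ and $x_0=\gamma_0(t)$, so that $E\subset x_0+K_t$. The set of those $x$ for which all optimal lines ending at $(x,t)$ start in the interior of $U$ is open and contains $E$. On this set $d=d_U$ almost everywhere. Hence $\mu_t(E)=\mu_t^U(E)$.

Let $\psi(x)=\min\{1,(2-\|x-x_0\|_{K_t})^+\}$. On its support, $\|d_U-\dot\gamma_0\|_{K_t}\le4/t$. Moreover $|D\psi\cdot w|\le\|w\|_{K_t}$ for every $w$. Since $\mu^U_t\geq0$,
\[
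\mu^U_t(E)\le\int\psi\,d\mu_t^U=\int\Big(\frac nt\psi+D\psi\cdot(d_U-\dot\gamma_0)\Big)dx\le\frac{n+4}t\,|2K_t|.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Cells of positive density}

For $h>0$ define
\begin{gather*}
\Delta(c,w)=L(c+w)+L(c-w)-2L(c),\qquad S_h(c)=\{w:\Delta(c,w)\le h\},\\
G(v,v')=L(v)+L(v')-2L\Big(\frac{v+v'}2\Big).
\end{gather*}
By Lemma \ref{trunc}, $S_h(c)$ is a body that contains a ball of radius proportional to $h$. Its diameter tends to $0$ as $h\to0$, locally uniformly in $c$. We shall use two more properties:
\begin{gather}
w\in\tfrac12S_h(c)\quad\Longrightarrow\quad \tfrac12S_h(c)\subset S_{2h}(c\pm w),\label{S1}\\
\Delta\Big(\frac{v+v'}2,\frac z2\Big)\le\frac12\Delta(v,z)+G(v,v').\label{S2}
\end{gather}
For \eqref{S1}, subtract from $L$ a supporting affine function at $c$, so that $0\le L\le h$ on $c+S_h(c)$. For \eqref{S2}, use $2L(\frac{v+v'\pm z}2)\le L(v\pm z)+L(v')$.

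\begin{proposition}\label{dense}
There is $c_n>0$, depending only on $n$, with the following property. Let $\cR$ be a compact family of lines optimal up to time $3$, with $|\cR(1)|>0$. Then there is a cell $Q=Q(\gamma_0,K)$ such that
\[
|(\cR\cap Q)(1)|\ge c_n|K|.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{area}, $|\cR(2)|>0$. We attach to every $b\in\cR(2)$ an almost optimal line ending at $(b,2)$, chosen so that its section $S_h$ has nearly maximal volume. Then we use a covering argument.

\smallskip
\emph{Step 1: choice of the scale.} Fix $b\in\cR(2)$. Call $(c,h)$ \emph{admissible} for $b$ if
\[
u_0(b-2c)+2L(c)\le u(b,2)+h.
\]
Let $\mathcal V(h)$ be the supremum of $|S_h(c)|$ over all $c$ such that $(c,h)$ is admissible. It is finite, and it is at least a positive multiple of $h^n$. Therefore
\[
\mathcal V(5h)\le6^n\,\mathcal V(h)\qquad\text{for infinitely many } h=5^{-k},\ k\in\mathbb N,
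\]
since otherwise $\mathcal V(5^{-k})=O(6^{-nk})$. For such an $h$, choose an admissible $(c,h)$ with $|S_h(c)|\ge\mathcal V(h)/2$, and put
\[
S=S_h(c),\qquad Z=b-c+\tfrac12S .
\]
The point $(b,2)$ is regular. So $c\to d(b,2)$ as $h\to0$, and $Z$ shrinks to the point $\gamma_{b,2}(1)\in\cR(1)$.

Let $m=b-c+w$ be a point of $Z$. The broken path through $(b-2c,0)$, $(m,1)$ and $(b,2)$ has cost
\[
u_0(b-2c)+L(c+w)+L(c-w)\le u(b,2)+2h.
\]
Applying \eqref{DP} to either leg, we obtain
\begin{align}
u(m,1)+L(c-w)&\le u(b,2)+2h,\label{leg2}\\
u_0(m-(c+w))+L(c+w)&\le u(m,1)+2h.\label{leg1}
\end{align}

\emph{Step 2: lines through $Z$.} We claim that there is $\kappa=\kappa(n)$ such that, if $m=b-c+w\in Z$ and $v$ satisfies
\begin{equation}\label{near}
u_0(m-v)+L(v)\le u(m,1)+2h,
\end{equation}
then
\begin{equation}\label{closed}
v-c+w\in2\kappa S\qquad\text{and}\qquad S_{2h}(v)\subset2\kappa S.
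\end{equation}
Put $c^+=(v+c-w)/2$, so that $b-2c^+=m-v$. Adding \eqref{leg2} and \eqref{near} gives
\[
u_0(b-2c^+)+2L(c^+)+G(v,c-w)\le u(b,2)+4h .
\]
Hence $(c^+,5h)$ is admissible for $b$, and $G(v,c-w)\le4h$. Let $S^+=S_{5h}(c^+)$. The bound on $G$, together with \eqref{S2} and \eqref{S1}, yields
\[
\tfrac12(v-c+w)\in S^+,\qquad \tfrac12S_{2h}(v)\subset S^+,\qquad \tfrac14S\subset\tfrac12S_{2h}(c-w)\subset S^+ .
\]
On the other hand, $|S^+|\le\mathcal V(5h)\le2\cdot6^n|S|$. For any $z$, the convex hull of $\frac14S\cup\{z\}$ has volume at least $c(n)\|z\|_S|S|$, as one sees by normalizing $S$ with John's theorem. Taking $z\in S^+$, we conclude that $S^+\subset\kappa S$ with $\kappa=\kappa(n)$. This proves \eqref{closed}.

\smallskip
\emph{Step 3: covering.} Choose an open set $O\supset\cR(1)$ with
\begin{equation}\label{O}
|O\setminus\cR(1)|<\tfrac12(12\kappa)^{-n}|\cR(2)|.
\end{equation}
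For each $b\in\cR(2)$ fix $h_b,c_b,S_b,Z_b$ as in Step 1, with $Z_b\subset O$. For $k=1,2,\dots$ in turn, select a maximal family of pairwise disjoint sets $Z_b$ that have $h_b=5^{-k}$ and do not meet the sets selected earlier. This produces a countable disjoint family.

Let $b'\in\cR(2)$. Then $Z_{b'}$ meets a selected set $Z_b$ with $h_b\ge h_{b'}$, say at
\[
m=b-c_b+w=b'-c_{b'}+w',\qquad w\in\tfrac12S_b,\quad w'\in\tfrac12S_{b'}.
\]
By \eqref{leg1} for $b'$, the velocity $v=c_{b'}+w'$ satisfies \eqref{near} with $h=h_b$. By \eqref{S1}, $w'\in S_{2h_b}(v)$. So \eqref{closed} gives
\[
b'-b=(v-c_b+w)-2w'\in6\kappa S_b .
\]
Summing over the selected sets, we get $|\cR(2)|\le(12\kappa)^n\sum|Z_b|$. By \eqref{O}, one of them satisfies
\[
|Z_b\cap\cR(1)|\ge\tfrac12|Z_b|=2^{-n-1}|S_b|.
\]
Finally, the velocity of every $\gamma\in\cR$ with $\gamma(1)\in Z_b$ satisfies \eqref{near} with $m=\gamma(1)$. By \eqref{closed}, $\gamma$ belongs to the cell with center $\gamma_0(r)=b+(r-2)c_b$ and body $K=(2\kappa+1)S_b$.
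\end{proof}

\subsection{Proof of Theorem \ref{main}-i)}

The assertions valid for every $t$ follow from Lemmas \ref{rect} and \ref{sink}. Since $d$ is bounded, a cut-off function shows that $\mu_t$ gives mass at most $C_tr^{n-1}$ to balls of radius $r\le1$. Hence $\mu_t\res J_t=j\,\cH^{n-1}\res J_t$ for some $j\geq0$. So \eqref{form} holds if and only if $\mu_t$ is absolutely continuous on $\R^n\setminus J_t$.

By uniqueness of the disintegration in time, it suffices to show that $\mu\res\cU\ll\cL^{n+1}$. The problem is invariant under the scaling $u\mapsto s^{-1}u(sx,st)$. We may therefore work in
\[
\cU_T=\cU\cap\{3<t<T\},\qquad T>3.
\]
On $\cU_T$ define the continuous map $P(x,t)=\gamma_{x,t}(1)$.

\smallskip
\emph{Step 1: a density bound in Lagrangian coordinates.} For an interval $I\subset(3,T)$, let
\[
\nu_I=P\#\big(\mu\res(\cU\cap\{t\in I\})\big).
\]
We claim that $\nu_I\le C|I|\,\cL^n$, with $C=C(n,T)$.

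By \eqref{ac}, $\nu_I$ is absolutely continuous. It is concentrated on the closed set of the points $\gamma(1)$ with $\gamma$ optimal up to time $3$. Suppose that its density is at least $M|I|$ on a compact subset $Y$ of this set, with $|Y|>0$. Let $\cR$ be the family of lines optimal up to time $3$ with $\gamma(1)\in Y$. Let $Q=Q(\gamma_0,K)$ be given by Proposition \ref{dense}, and put $Y'=(\cR\cap Q)(1)$. If $P(x,t)\in Y'$, then $\gamma_{x,t}\in Q$ by Lemma \ref{syn}-a). Lemma \ref{flux} gives
\[
M|I|\,c_n|K|\le\nu_I(Y')\le\int_I\mu_t\big(\{x\notin J_t:\gamma_{x,t}\in Q\}\big)\,dt\le C'(n,T)\,|I|\,|K| .
\]
Thus $M\le C'/c_n$, which proves the claim. Since $I$ is arbitrary, the map $\Psi(x,t)=(P(x,t),t)$ satisfies
\begin{equation}\label{dens}
\Psi\#(\mu\res\cU_T)\le C\,\cL^{n+1}.
\end{equation}

\emph{Step 2: null sets.} Let $E\subset\cU_T$ be compact with $\cL^{n+1}(E)=0$, and let $\cR_t=\{\gamma_{x,t}:(x,t)\in E\}$. For almost every $t$ we have $t\notin\cT_0$ and $|\cR_t(t)|=0$. For these $t$, Corollary \ref{count} gives $|\cR_t(1)|=0$. Now $\cR_t(1)$ is the slice at time $t$ of the compact set $\Psi(E)$. Hence $\Psi(E)$ is null, and $\mu(E)=0$ by \eqref{dens}. Inner regularity completes the proof. \qed

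\subsection{Proof of Theorem \ref{main}-ii)}

We need a doubling property of the Lagrangian. Its proof uses the comparison with Taylor polynomials that is familiar from \cite{BNW}.

\begin{lemma}\label{doub}
Let $H$ be real analytic, or smooth and of finite type. Every point of $V$ has a neighborhood $W$ such that, for some $M\ge1$,
\begin{equation}\label{T}
\Delta(v,v'-v)\le M\,G(v,v')\qquad\text{for all }v,v'\in V\cap W.
\end{equation}
\end{lemma}

\begin{proof}
Since $L\le H^*$ with equality on $V$, it suffices to prove \eqref{T} with $H^*$ in place of $L$.

Let $H$ be of finite type. By compactness of the unit sphere, near any $p_0$ there are $k$ and $c>0$ such that $\sum_{j=2}^k|\partial_e^jH(p)|\ge c$ for all $|e|=1$. Consider the nonnegative function $g(\sigma)=\partial_e^2H(p+\sigma\lambda e)$ on $[0,1]$. For small $\lambda>0$, it differs by $O(\lambda^{k-1})$ from a polynomial of degree at most $k-2$ and norm at least $c'\lambda^{k-2}$. Norms on such polynomials are equivalent, so $\int_0^1\sigma g$ and $\int_0^1(1-\sigma)g$ are positive and comparable. In terms of
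\[
\beta_H(p,q)=H(q)-H(p)-DH(p)\cdot(q-p),
\]
this means that $0<\beta_H(p,q)\le A\,\beta_H(q,p)$ for distinct $p,q$ in a ball around $p_0$. So $DH$ maps this ball homeomorphically onto an open set on which $H^*$ is $C^1$. The identity $\beta_{H^*}(DH(q),DH(p))=\beta_H(p,q)$ shows that $H^*$ satisfies the same inequality there.

Take $v,v'$ near $DH(p_0)$. Let the measure $\omega$ be the second derivative of $\sigma\mapsto H^*(v+\sigma(v'-v))$ on $[-1,1]$. For $[a,b]\subset[-1,1]$, both $\int_a^b(b-\sigma)\,d\omega$ and $\int_a^b(\sigma-a)\,d\omega$ are at least $2\varepsilon(b-a)\,\omega([a,b])$, where $\varepsilon=1/(2A+2)$. Therefore, removing an end portion of relative length at most $\varepsilon$ from an interval leaves at least a fraction $\varepsilon$ of its mass. Iterating, we get $\omega([-1,1])\le C\omega([\frac14,\frac34])$. For $H^*$ we have $\Delta(v,v'-v)\le\omega([-1,1])$ and $G(v,v')\ge\frac14\omega([\frac14,\frac34])$, and \eqref{T} follows.

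Now let $H$ be real analytic. A finite convex function that is affine on a line is affine, with the same slope, on all parallel lines \cite[Section 8]{Roc}. In suitable orthogonal coordinates we can thus write $H(p)=H_1(p')+e\cdot p''$, where $H_1$ is affine on no line. By analyticity, $H_1$ is of finite type. The set $V$ lies in the affine subspace $\{v''=e\}$, on which $H^*=H_1^*$. So the previous case applies.
\end{proof}

Let $t\notin\cT_0$, and let $E\subset\R^n\setminus J_t$ be compact with $|E|=0$. We have to show that $\mu_t(E)=0$. Put $\cR=\{\gamma_{x,t}:x\in E\}$. After splitting $E$ into finitely many compact sets, we may assume that \eqref{T} holds for all pairs of velocities of $\cR$. Fix a rational $s\in(0,t)$ and $0<\delta<\min\{s,t-s\}$. By Corollary \ref{count}, $|\cR(s)|=0$.

For $h>0$ and $\gamma\in\cR$, let $Z_\gamma=\gamma(s)+\frac\delta2S_h(\dot\gamma)$. Suppose that $Z_\gamma$ meets $Z_{\gamma'}$. Let $v,v'$ be the two velocities and $\bar v=(v+v')/2$. Then
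\[
z:=\frac{\gamma'(s)-\gamma(s)}{2\delta}=\frac{w+w'}4\qquad\text{with }w\in S_h(v),\ w'\in S_h(v').
\]
Note that $\bar v\pm z=\frac14(v\pm w)+\frac14(v'\pm w')+\frac12\bar v$. So \eqref{exch} on $[s-\delta,s+\delta]$ and convexity give
\[
L(v)+L(v')\le L(\bar v+z)+L(\bar v-z)\le\tfrac12\big(L(v)+L(v')+h\big)+L(\bar v),
\]
that is, $G(v,v')\le h$. By \eqref{T}, and by \eqref{S2} for the pair $v'$, $2v-v'$,
\[
\Delta(v,v'-v)\le Mh,\qquad \Delta(v,w'/2)\le(M+1)h .
\]
The function $\Delta(v,\cdot)$ is convex and vanishes at $0$. Hence $v'-v$ and $w'/2$ belong to $(M+1)S_h(v)$. It follows that $\gamma'\in Q(\gamma,CS_h(v))$, with $C$ independent of $h$.

Take a maximal disjoint family $(Z_{\gamma_i})$. The cells $Q(\gamma_i,CS_h(\dot\gamma_i))$ cover $\cR$, so Lemma \ref{flux} gives
\[
\mu_t(E)\le C'\sum_i|Z_{\gamma_i}|=C'\Big|\bigcup_iZ_{\gamma_i}\Big|,
\]
with $C'$ independent of $h$. As $h\to0$, this union is contained in arbitrarily small neighborhoods of the compact null set $\cR(s)$. Thus $\mu_t(E)=0$, and $\cT\subset\cT_0$. \qed

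\section{Generalizations}\label{ext}

\subsection{Degenerate Hamiltonians depending on $(x,t)$}

We now consider
\begin{equation}\label{HJx}
\partial_tu+H(x,t,Du)=0\qquad\text{in }\R^n\times(0,T)
\end{equation}
under the following assumptions:
\begin{itemize}
\item[(H3)] $H$ is convex in $p$, and it is continuous together with its first and second derivatives in $(x,p)$;
\item[(H4)] $u$ is a locally Lipschitz viscosity solution of \eqref{HJx}, and $D^2u$ is bounded from above, locally uniformly in $(x,t)$.
\end{itemize}
Characteristics are the solutions of $\dot\gamma=H_p$, $\dot p=-H_x$. The linearized system along a characteristic is
\begin{equation}\label{lin}
\dot\eta=H_{px}\eta+H_{pp}\pi,\qquad\dot\pi=-H_{xx}\eta-H_{xp}\pi .
\end{equation}

\begin{definition}
A vector $\xi\ne0$ is \emph{abnormal} at $(x,t,p)$ if, along the characteristic passing through $(x,p)$ at time $t$, the solution of \eqref{lin} with $(\eta,\pi)(t)=(0,\xi)$ satisfies $\eta\equiv0$ on some interval $[t-\varepsilon,t]$.
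\end{definition}

In this case $H_{pp}\pi\equiv0$ on that interval. In particular $H_{pp}(x,t,p)\xi=0$.

\begin{theorem}\label{gen}
Assume (H3)--(H4). For all $t$ outside an at most countable set,
\[
D^cDu(\cdot,t)=-\xi\otimes\xi\,|D^cDu(\cdot,t)|,
\]
where $\xi(x)$ is abnormal at $(x,t,Du(x,t))$ for $|D^cDu(\cdot,t)|$-a.e.\ $x$. For these $t$, the drift $H_p(\cdot,t,Du(\cdot,t))$ belongs to $SBV_{loc}$.
\end{theorem}

If $H_{pp}>0$ there are no abnormal vectors, and we recover the SBV regularity of $Du$ proved in \cite{BDR,BT2}. In general the abnormal part can persist: take $H=p_1^2/2$ and $u=g(x_2)$, with $g$ concave and $g''$ a Cantor measure.

\begin{proof}
Fix a cylinder $\overline{B_{4\rho}}\times[T_1,T_2]$ with $0<T_1<T_2<T$, on which $D^2u\le C_0$. Let $\delta>0$ be small, depending only on the bounds for $u$ and $H$ associated with this cylinder. It suffices to consider $x\in B_\rho$ and $t\in(s,s+\delta)$, for a fixed $s\in[T_1,T_2-\delta]$. We write $D^+u$ for the superdifferential in $x$.

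\smallskip
\emph{Step 1: optimal synthesis.} Let $u(\cdot,t)$ be differentiable at $x\in B_\rho$, and let $(\gamma,p)$ be the characteristic through $(x,Du(x,t))$. We claim that
\begin{equation}\label{back}
\gamma(r)\in B_{2\rho},\qquad p(r)\in D^+u(\gamma(r),r)\qquad\text{for all }r\in[s,t].
\end{equation}
On $\overline{B_{3\rho}}$, the function $u(\cdot,s)$ is the minimum of a compact family of paraboloids with Hessian $C_0I$. For $\delta$ small, the method of characteristics extends each of them to a $C^1$ solution $w$ of \eqref{HJx} on $\overline{B_{3\rho}}\times[s,s+\delta]$, depending continuously on the paraboloid. The minimum of these solutions is a supersolution. It is Lipschitz and solves the equation almost everywhere, so by convexity it is also a subsolution. By finite speed of propagation \cite[Section V]{CL}, it equals $u$ on $B_{2\rho}\times[s,s+\delta)$ if $\delta$ is small.

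Choose $w$ attaining the minimum at $(x,t)$. Then $Dw(x,t)=Du(x,t)$, so $p(r)=Dw(\gamma(r),r)$, and $\gamma$ stays in $B_{2\rho}$ for $\delta$ small. By convexity,
\[
\partial_t(w-u)+H_p(\cdot,\cdot,Dw)\cdot D(w-u)\ge0\qquad\text{a.e.}
\]
By mollification, $w-u$ is nondecreasing along $\gamma$. It is nonnegative and vanishes at time $t$, so it vanishes along $\gamma$ on $[s,t]$. Thus $w$ touches $u$ from above there, which gives \eqref{back}.

\smallskip
\emph{Step 2: the Cantor part on the graph of $D^+u$.} We use Minty's parametrization, as in \cite{AA}. Extend $\frac{C_0}2|x|^2-u(x,t)$ from $B_{2\rho}$ to a convex function on $\R^n$, add $\frac12|x|^2$, and call the result $\psi$. Then $X_t=(\partial\psi)^{-1}=D\psi^*$ is $1$-Lipschitz. The map
\[
\Lambda_t(\zeta)=\big(X_t(\zeta),\,(C_0+1)X_t(\zeta)-\zeta\big)
\]
is a bi-Lipschitz embedding of $\R^n$, and over $B_{2\rho}$ its image is the graph of $D^+u(\cdot,t)$. We have
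\[
\cL^n=X_t\#(\det DX_t\,\cL^n),\qquad D^2\psi=X_t\#(\cof DX_t\,\cL^n).
\]
For smooth $\psi$ this is a change of variables. The general case follows by mollification and the weak continuity of minors.

The points of nondifferentiability of $u(\cdot,t)$ form a set of $\sigma$-finite $\cH^{n-1}$ measure \cite{CS}. So in $B_\rho$ the measure $D^cDu$ is the restriction of $D^2u$ to a null Borel set $E_t$ of differentiability points. On $X_t^{-1}(E_t)$, the map $X_t$ is injective and $\det DX_t=0$ almost everywhere. Let $A_t$ be the subset on which $DX_t$ exists and is symmetric of rank $n-1$, and let $\xi$ be a unit vector in its kernel. Then, in $B_\rho$,
\begin{equation}\label{cantor}
-D^cDu(\cdot,t)=X_t\#\big(|\cof DX_t|\,\xi\otimes\xi\;\cL^n\res A_t\big),\qquad D\Lambda_t\,\xi=(0,-\xi)\ \text{ on }A_t.
\end{equation}

\emph{Step 3: a property of \eqref{lin}.} Let $(\eta,\pi)$ solve \eqref{lin} on $[a,b]$, with $\eta(a)=0$ and $\pi\cdot\eta\le C_0|\eta|^2$. We claim that $\eta\equiv0$ on $[a,b]$.

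Put $e(r)=\int_a^rH_{pp}\pi\cdot\pi$. Since $H_{pp}\ge0$, we have $|H_{pp}\pi|^2\le CH_{pp}\pi\cdot\pi$. Gronwall's lemma then gives $\max_{[a,r]}|\eta|^2\le C(r-a)e(r)$. On the other hand, $(\pi\cdot\eta)'=H_{pp}\pi\cdot\pi-H_{xx}\eta\cdot\eta$, so $e(r)\le C\max_{[a,r]}|\eta|^2$. Hence $\eta$ vanishes on an initial interval of fixed length, and we iterate.

\smallskip
\emph{Step 4: counting.} Let $A_t'\subset A_t$ be the set where $\xi$ is not abnormal. Suppose that $|A_t'|>0$ for uncountably many $t$. Let $\Phi_{t,s}$ be the characteristic flow from time $t$ to time $s$. By \eqref{back}, the map $\Theta_t=\Lambda_s^{-1}\circ\Phi_{t,s}\circ\Lambda_t$ is well defined and bi-Lipschitz on $A_t'$. The sets $\Theta_t(A'_t)$ lie in a fixed bounded set, and infinitely many of them have measure bounded away from zero. So there are $t_1<\dots<t_{n+1}$ such that
\[
F=\bigcap_i\Theta_{t_i}(A'_{t_i})
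\]
has positive measure. Choose $\zeta\in F$ such that $\Lambda_s$ is differentiable at $\zeta$ and each $\zeta_i=\Theta_{t_i}^{-1}(\zeta)$ is a density point of $\Theta_{t_i}^{-1}(F)$.

For each $i$, approach $\zeta_i$ within $\Theta_{t_i}^{-1}(F)$, asymptotically in the direction $-\xi(\zeta_i)$. The difference quotients of the corresponding characteristics converge to a solution $(\eta_i,\pi_i)$ of \eqref{lin} along the characteristic issuing from $\Lambda_s(\zeta)$. By \eqref{cantor}, its value at $t_i$ is $(0,\xi(\zeta_i))$. Its value at $s$ lies in the range of $D\Lambda_s(\zeta)$, which has dimension $n$.

All characteristics issuing from $\Lambda_s(F)$ satisfy \eqref{back} on $[s,t_{n+1}]$. By semiconcavity, $\pi_i\cdot\eta_i\le C_0|\eta_i|^2$ on this interval. By Step 3, $\eta_i\equiv0$ on $[t_i,t_{n+1}]$. Since $\xi(\zeta_i)$ is not abnormal, $\eta_i\not\equiv0$ on $(t_{i-1},t_i)$, where $t_0=s$. So the $n+1$ solutions $(\eta_i,\pi_i)$ are linearly independent, which is a contradiction.

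Together with \eqref{cantor}, this proves the first assertion. The second follows from the chain rule \cite[Theorem 3.96]{AFP}, since $D^c[H_p(\cdot,t,Du)]=H_{pp}\,D^cDu=0$.
\end{proof}

\subsection{Noncoercive control problems and the Heisenberg example}

Let $a:\R^n\to\R^n$ and $B:\R^n\to\R^{n\times m}$ be $C^2$ with bounded first derivatives. Let $f(x,t)$ and $g(x)$ be bounded and continuous, together with their first and second derivatives in $x$. Consider the value function
\[
u(x,t)=\inf_{\alpha\in L^2}\Big\{\int_t^T\Big[\tfrac12|\alpha|^2+f(\gamma,r)\Big]dr+g(\gamma(T))\Big\},\qquad\dot\gamma=a(\gamma)+B(\gamma)\alpha,\quad\gamma(t)=x .
\]

\begin{corollary}\label{heis}
For all $t$ outside an at most countable set, the optimal drift $a-BB^TDu(\cdot,t)$ belongs to $SBV_{loc}$. The whole gradient $Du(\cdot,t)$ has the same property in the following two cases:
\begin{itemize}
\item[a)] control on the acceleration: $x=(x',x'')\in\R^{2m}$, with $\dot x'=x''$ and $\dot x''=\alpha$;
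\item[b)] the Heisenberg group: $n=3$, $a=0$, and the columns of $B$ are $(1,0,-x_2)$ and $(0,1,x_1)$.
\end{itemize}
\end{corollary}

Case b) applies to the solutions $(u,m)$ of the Mean Field Game in \cite{MMT}, with $f=F[m(t)]$ and $g=G[m(T)]$.

\begin{proof}
We verify (H4) as in \cite{MMT}, by using the same control from different starting points. Comparison with $\alpha=0$ restricts the infimum to a bounded set of $L^2$. For a control in this set, Gronwall's lemma bounds the cost in $C^2_{loc}$ as a function of $x$, uniformly in $\alpha$ and $t$. So $u$ is locally Lipschitz continuous and locally semiconcave in $x$. By dynamic programming, $u(x,T-t)$ is a viscosity solution of \eqref{HJx} with
\[
H(x,t,p)=\tfrac12|B(x)^Tp|^2-a(x)\cdot p-f(x,T-t),
\]
and the equation gives local Lipschitz continuity in time. Thus Theorem \ref{gen} applies.

a) If $\eta\equiv0$ in \eqref{lin}, then $\pi''\equiv0$ and $\pi'=\dot\pi''\equiv0$. Hence there are no abnormal vectors.

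b) Put $h_1=p_1-x_2p_3$ and $h_2=p_2+x_1p_3$. If $\eta\equiv0$ in \eqref{lin}, then
\[
\pi=\pi_3\,(\gamma_2,-\gamma_1,1),\qquad\dot\pi=\pi_3\,(-h_2,h_1,0),\qquad(\dot\gamma_1,\dot\gamma_2)=(h_1,h_2).
\]
For $\pi\ne0$ these relations force $h_1=h_2=0$. So, at a nonexceptional time, $h_1\circ\Lambda_t=h_2\circ\Lambda_t=0$ almost everywhere on $A_t$. Consequently, almost everywhere on $A_t$, the differentials of $h_1$ and $h_2$ vanish on the range of $D\Lambda_t$. This range is a Lagrangian subspace, because $DX_t$ is symmetric. Hence the Poisson bracket of $h_1$ and $h_2$, which equals $\pm2p_3$, vanishes there. It follows that the second component of $\Lambda_t$ is zero almost everywhere on $A_t$, and so is its derivative. By \eqref{cantor}, this is possible only if $|A_t|=0$. Therefore $D^cDu=0$.
\end{proof}

\end{document}
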